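\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bl}{\bm{l}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bc}{\bm{c}}
\newcommand{\br}{\bm{r}}
\newcommand{\bz}{\bm{0}}
\newcommand{\cU}{\mathcal{U}}
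\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof of the Coverage Theorem for Credible Intervals\\ in Bayesian Multivariate Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider Bayesian inference on the value, at an interior point, of a coordinatewise nondecreasing regression function. Wang and Ghosal applied block max-min maps to samples from a conjugate posterior, found the weak limit of the resulting immersion posterior, and deduced the limiting coverage of its credible intervals. We give a short proof of these results, in every dimension and for all orders of local flatness. The data and the posterior sample are built, cell by cell, from two fixed white noises. A deterministic lemma on max-min values then gives convergence in probability. Thin rectangles, the main obstacle in the original argument, have to be examined only for the limiting process, where a zero-one law disposes of them. No empirical process theory is used, and the errors need only a finite variance. We also prove the continuity of the limit laws, which is needed to pass to distribution functions and quantiles.
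\end{abstract}

\section{Introduction}

In nonparametric regression, a known shape of the regression function can do the work usually assigned to a smoothness assumption. For a monotone function of one variable, the pointwise limit theory goes back to Prakasa Rao \cite{rao} and Brunk \cite{brunk}. Wright \cite{wright} allowed derivatives to vanish, and the switching relation of Groeneboom \cite{groeneboom} reduced such results to the convergence of an argmax. On the Bayesian side, Lin and Dunson \cite{lin} projected unrestricted posterior samples onto the monotone functions. Chakraborty and Ghosal \cite{chakraborty} obtained the limiting coverage of credible intervals built in this way from random step functions.

With several predictors, Fokianos {\em et al.} \cite{fokianos} and Deng and Zhang \cite{dengzhang} studied estimators given by a max-min of averages over rectangles. Han and Zhang \cite{han} derived their pointwise limit, and Deng {\em et al.} \cite{dhz} constructed confidence intervals from them. Wang and Ghosal \cite{wang} applied the max-min operation to posterior samples. Their Theorem 4.1 identifies the weak limit of the induced posterior at a point, and their Theorem 4.2 gives the limiting coverage. (We use the numbering of the arXiv version.)

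These results do not follow directly from the continuous mapping theorem, because averages of the noise are unbounded over thin rectangles. The proof in \cite{wang} follows the plan of \cite{han}. It establishes the tightness of two local processes and a posterior contraction rate. It then shows, uniformly for large sample sizes, that the optimal rectangle is neither too long nor too thin, using several polynomial scales and Gaussian estimates from \cite{han}. Finally it removes a truncation for random measures. Recently, Ren \cite{ren} avoided the estimate for short intervals by a switching lemma. That lemma splits a sum over an interval into a left and a right part, which has no counterpart for rectangles. Ghoshal {\em et al.} \cite{tvd} treated a univariate max-min functional by truncation, again with estimates both in finite samples and in the limit.

In this paper, we prove the two theorems of \cite{wang} by a shorter route, which rests on three observations.
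\begin{enumerate}
\item The posterior is a function of independent cell sums, apart from the variance parameter. If each sum is coupled with a Gaussian variable, one maximal inequality controls the total error. This replaces both tightness arguments, and makes the convergence of conditional laws immediate.
\item A limit point of the maximizing corners can be tested against any \emph{fixed} opposite corner. It is therefore enough to rule out degenerate corners for the limiting process. No estimate for thin rectangles in finite samples, and no preliminary rate, is needed.
\item For the limiting process, degenerate corners are ruled out by Kolmogorov's zero-one law.
\end{enumerate}

The individual tools are not new. Quantile coupling of block sums is a classical route to invariance principles; see Major \cite{major}, and Bickel and Freedman \cite{bickel} for the underlying $\mathbb{L}_2$-convergence. Our deterministic lemma is in the spirit of the lopsided convergence of Attouch and Wets \cite{attouch}. That long rectangles lose through their bias and thin ones through their noise is the insight of Han and Zhang \cite{han}, and the dyadic bound on the noise is standard in this literature. To show that the limit laws have no atoms, we vary one Gaussian coordinate, as in the stratification method \cite{davydov}; Cattaneo {\em et al.} \cite{cattaneo} treat the analogous question for an argmax. From \cite{han} we use only an elementary fact about Taylor coefficients of monotone functions, and we use no lemma of \cite{wang}.

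Section~\ref{sec:immersion} recalls the immersion posterior, and Section~\ref{sec:model} describes the model and the prior. The results are stated in Section~\ref{sec:coverage} and proved in Section~\ref{sec:proofs}. Two routine estimates are proved in the Appendix.

\section{Immersion Posterior}\label{sec:immersion}

Suppose that a parameter is known to lie in a set $\Theta_0$, while a conjugate prior is available on a simpler space $\Theta$. The proposal of \cite{wang} is to compute the posterior on $\Theta$ and to base inference on its image under a map $\iota:\Theta\to\Theta_0$. This image is called the \emph{immersion posterior}. The map need not be a projection. Below, $\Theta$ consists of step functions, $\Theta_0$ of monotone functions, and $\iota$ is a max-min of block averages.

\section{Notations, Model, Prior, and Posterior Distribution}\label{sec:model}

\subsection{Notations}
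For vectors in $\RR^d$, the relations $\preceq$ and $\prec$ mean $\le$ and $<$ in every coordinate. The product $\circ$ and the minimum $\wedge$ are also coordinatewise, and $\bm e_k$ is the $k$th unit vector. We write $[\bj_1:\bj_2]=\{\bj\in\ZZ^d:\bj_1\preceq\bj\preceq\bj_2\}$ and use the usual multi-index notation $\partial^{\bl}$, $\bl!$, $\bt^{\bl}$. Rectangles have sides parallel to the axes. The standard normal distribution function is $\Phi$, and $\rightsquigarrow$ denotes weak convergence. Probability spaces are taken complete, so that suprema of jointly measurable processes are measurable.

\subsection{Model}
The data $\DD_n$ are independent copies $(\bX_i,Y_i)$, $i\le n$, of $(\bX,Y)$, where $Y=f_0(\bX)+\varepsilon$ and $\varepsilon$ is independent of $\bX\in[0,1]^d$. Their law is denoted by $\P_0$. Fix $\bx_0\in(0,1)^d$.

\begin{assumption}\label{as:f}
The function $f_0$ is nondecreasing in each coordinate. For some $0\le s\le d$, its first nonzero derivative at $\bx_0$ in the $k$th coordinate has order $\beta_k<\infty$ when $k\le s$, and there is none when $k>s$. Put $\br(\omega)=(\omega^{1/\beta_1},\ldots,\omega^{1/\beta_s},1,\ldots,1)$ and
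\[
L=\Big\{\bl\in\ZZ_{\ge0}^d:\ 0<\sum_{k\le s}l_k/\beta_k\le1,\ l_k=0\text{ for }k>s\Big\}.
\]
For every $R>0$, as $\omega\downarrow0$,
\[
f_0(\bx)-f_0(\bx_0)=\sum_{\bl\in L}\frac{\partial^{\bl}f_0(\bx_0)}{\bl!}(\bx-\bx_0)^{\bl}+o(\omega),
\]
uniformly over $\bx\in[0,1]^d$ with $|x_k-x_{0,k}|\le Rr_k(\omega)$ for all $k$.
\end{assumption}

\begin{assumption}\label{as:data}
The density $g$ of $\bX$ satisfies $0<a_1\le g\le a_2<\infty$ on $[0,1]^d$, and is continuous near the set $\{\bx\in[0,1]^d:x_k=x_{0,k}\text{ for }k\le s\}$. The error has mean $0$ and variance $\sigma_0^2\in(0,\infty)$.
\end{assumption}

Let $\omega_n=n^{-1/(2+\sum_{k\le s}\beta_k^{-1})}$ and $\br_n=\br(\omega_n)$, so that $n\omega_n^2\prod_kr_{n,k}=1$. In the local coordinates $\bx=\bx_0+\br_n\circ\bt$, the unit cube becomes a rectangle $T_n$. These rectangles increase to
\[
T=\RR^s\times\prod_{k>s}[-x_{0,k},1-x_{0,k}].
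\]
Let $L^*=\{\bl\in L:\sum_{k\le s}l_k/\beta_k=1\}$. By Lemma 1 of \cite{han}, Assumption~\ref{as:f} implies that $\beta_k$ is odd and $\partial_k^{\beta_k}f_0(\bx_0)>0$ for $k\le s$, and that $\partial^{\bl}f_0(\bx_0)=0$ for $\bl\in L\setminus L^*$. Hence, uniformly on bounded subsets of $T$,
\begin{equation}\label{eq:p}
p_n(\bt):=\frac{f_0(\bx_0+\br_n\circ\bt)-f_0(\bx_0)}{\omega_n}\ \longrightarrow\ p(\bt):=\sum_{\bl\in L^*}\frac{\partial^{\bl}f_0(\bx_0)}{\bl!}\bt^{\bl}.
\end{equation}
As a polynomial in $t_k$, $k\le s$, the function $p$ has odd degree $\beta_k$ and a positive constant leading coefficient.

\subsection{Prior}
Divide the $k$th side of the cube into the intervals $[0,1/J_k],(1/J_k,2/J_k],\ldots$, where $J_k$ depends on $n$. Their products are the cells $I_{\bj}$, $\bj\in[\bm1:\bJ]$, and there are $|\bJ|:=\prod_kJ_k$ of them. Under the prior, $f$ equals $\theta_{\bj}$ on $I_{\bj}$, where the $\theta_{\bj}\sim\mathrm N(\zeta_{\bj},\sigma^2\lambda_{\bj}^2)$ are independent given $\sigma$. The numbers $|\zeta_{\bj}|$ and $\lambda_{\bj}^{-2}$ are bounded uniformly in $\bj$ and $n$.

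\subsection{Posterior distribution}
Let $N_{\bj}$ be the number of design points in $I_{\bj}$, let $\bar Y_{\bj}$ be their mean response, and put $\kappa_{\bj}=N_{\bj}/(N_{\bj}+\lambda_{\bj}^{-2})$. A Gaussian working likelihood gives, independently over $\bj$,
\begin{equation}\label{eq:post}
\theta_{\bj}\mid\DD_n,\sigma\ \sim\ \mathrm N\big(\kappa_{\bj}\bar Y_{\bj}+(1-\kappa_{\bj})\zeta_{\bj},\ \sigma^2/(N_{\bj}+\lambda_{\bj}^{-2})\big).
\end{equation}
The marginal likelihood of $\sigma^2$ is maximized at $\hat\sigma_n^2$, where
\begin{equation}\label{eq:sigma}
n\hat\sigma_n^2=\sum_{\bj}\sum_{i:\bX_i\in I_{\bj}}(Y_i-\bar Y_{\bj})^2+\sum_{\bj}N_{\bj}(1-\kappa_{\bj})(\bar Y_{\bj}-\zeta_{\bj})^2.
\end{equation}
Our results hold whether $\sigma^2$ is set to $\sigma_0^2$, is set to $\hat\sigma_n^2$, or is given an inverse-gamma prior $\mathrm{IG}(\alpha_1,\alpha_2)$. In the last case its posterior is $\mathrm{IG}(\alpha_1+n/2,\alpha_2+n\hat\sigma_n^2/2)$. We write $\Pi(\cdot\mid\DD_n)$ for the posterior in each case.

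Let $I_{\bj_0}$ be the cell containing $\bx_0$, and let $\bar\theta_{[\bj_1:\bj_2]}$ be the average of the $\theta_{\bj}$ over $[\bj_1:\bj_2]$ with weights $N_{\bj}$. The immersion maps of \cite{wang} give
\[
f_*(\bx_0)=\max_{\bj_1\preceq\bj_0}\min_{\bj_2\succeq\bj_0}\bar\theta_{[\bj_1:\bj_2]},\qquad
f^*(\bx_0)=\min_{\bj_2\succeq\bj_0}\max_{\bj_1\preceq\bj_0}\bar\theta_{[\bj_1:\bj_2]},
\]
where blocks without data are omitted. We write $f^{(1)}=f_*$, $f^{(2)}=f^*$ and $f^{(3)}=(f_*+f^*)/2$.

\section{Coverage of Credible Intervals}\label{sec:coverage}

Let $\mu$ be the measure on $T$ with density
\[
g_0(\bt)=g(x_{0,1},\ldots,x_{0,s},\,x_{0,s+1}+t_{s+1},\ldots,x_{0,d}+t_d).
\]
The letters $\bu$ and $\bv$ always denote points of $\cU=\{\bu\succeq\bz:-\bu\in T\}$ and $\cV=\{\bv\succeq\bz:\bv\in T\}$ respectively. Put
\[
B(\bu,\bv)=\prod_k[-u_k,v_k],\qquad \Omega=\{(\bu,\bv):\bu+\bv\succ\bz\}.
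\]
Let $W_1,W_2$ be independent Gaussian white noises with intensity $\mu$. By Kolmogorov's criterion, we may take their values on rectangles to be continuous in the corners. The processes $H_i(\bu,\bv)=W_i(B(\bu,\bv))$ have covariance kernel $\mu(B(\bu\wedge\bu',\bv\wedge\bv'))$. They are the processes of \cite{wang}, where $\mu(B(\bu,\bv))$ is written $\prod_{k\le s}(u_k+v_k)D_s(\bu,\bv)$. On $\Omega$, define
\begin{equation}\label{eq:U}
U(\bu,\bv)=\sigma_0\frac{H_1(\bu,\bv)+H_2(\bu,\bv)}{\mu(B(\bu,\bv))}+\sum_{\bl\in L^*}\frac{\partial^{\bl}f_0(\bx_0)}{(\bl+\bm1)!}\prod_{k\le s}\frac{v_k^{l_k+1}-(-u_k)^{l_k+1}}{u_k+v_k}.
\end{equation}
The last sum is the $\mu$-average of $p$ over $B(\bu,\bv)$. Set
\begin{equation}\label{eq:Z}
Z^{(1)}=\sup_{\bu\succ\bz}\inf_{\bv\succ\bz}U(\bu,\bv),\qquad Z^{(2)}=\inf_{\bv\succ\bz}\sup_{\bu\succ\bz}U(\bu,\bv),\qquad Z^{(3)}=\frac{Z^{(1)}+Z^{(2)}}2.
\end{equation}
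By continuity and Lemma~\ref{lem:thin} below, allowing zero coordinates (within $\Omega$) does not change these values. Finally, let $Z_n^{(i)}=\omega_n^{-1}(f^{(i)}(\bx_0)-f_0(\bx_0))$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:f} and~\ref{as:data} hold, that $J_kr_{n,k}\to\infty$ for every $k$, and that $|\bJ|=o(n\omega_n)$. Then, for $i=1,2,3$ and all $z,z_1,z_2\in\RR$,
\begin{align*}
\Pi(Z_n^{(i)}\le z\mid\DD_n)&\rightsquigarrow\P(Z^{(i)}\le z\mid H_1),\\
\Pi(Z_n^{(1)}\le z_1,\,Z_n^{(2)}\le z_2\mid\DD_n)&\rightsquigarrow\P(Z^{(1)}\le z_1,\,Z^{(2)}\le z_2\mid H_1).
\end{align*}
The same limits hold with strict inequalities on the left. Moreover, $Z^{(i)}$ and $Z_B^{(i)}:=\P(Z^{(i)}\le0\mid H_1)$ have continuous distributions.
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{wang} assumes an error moment of order $2+2\sum_{k\le s}\beta_k^{-1}$. It is noted there that two moments suffice if the prior variances grow quickly enough. Theorem~\ref{thm:main} needs neither condition.
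\end{remark}

When there are no mixed terms in $p$, the unknown derivatives can be scaled out, as in Proposition 4.1 of \cite{wang}. Define
\[
\bar U(\bu,\bv)=\frac{H_1(\bu,\bv)+H_2(\bu,\bv)}{\mu(B(\bu,\bv))}+\sum_{k\le s}\frac{v_k^{\beta_k+1}-(-u_k)^{\beta_k+1}}{u_k+v_k}.
\]
For $s=d$, let $\tilde H_1,\tilde H_2,\tilde U$ denote $H_1,H_2,\bar U$ with $\mu$ replaced by Lebesgue measure.

\begin{proposition}\label{prop:scale}
Suppose that $L^*=\{\beta_k\bm e_k:k\le s\}$, and put
\[
d_k=\frac{\partial_k^{\beta_k}f_0(\bx_0)}{(\beta_k+1)!},\qquad A=\Big(\sigma_0^2\prod_{k\le s}d_k^{1/\beta_k}\Big)^{1/(2+\sum_{k\le s}\beta_k^{-1})}.
\]
The conditional law of $(Z^{(1)},Z^{(2)})$ given $H_1$ keeps its distribution when $U$ is replaced by $A\bar U$ in \eqref{eq:Z}. If $s=d$, the same holds with $\tilde U$, $\tilde H_1$ and $\sigma_0^2/g(\bx_0)$ in place of $\bar U$, $H_1$ and $\sigma_0^2$.
\end{proposition}

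For $0<\gamma<1$, let $Q_{n,\gamma}^{(i)}=\inf\{z:\Pi(f^{(i)}(\bx_0)\le z\mid\DD_n)\ge1-\gamma\}$.

\begin{theorem}\label{thm:coverage}
Under the conditions of Theorem~\ref{thm:main}, for $i=1,2,3$,
\[
\P_0\big(f_0(\bx_0)\le Q_{n,\gamma}^{(i)}\big)\to\P\big(Z_B^{(i)}\le1-\gamma\big).
\]
If $L^*=\{\beta_k\bm e_k:k\le s\}$, the limit may be computed with $\bar U$ in place of $U$. If also $s=d$, it may be computed with $\tilde U$ and $\tilde H_1$, and so depends only on $i$, $\gamma$ and $(\beta_1,\ldots,\beta_d)$.
\end{theorem}

\begin{proof}
By the definition of the quantile,
\[
\{\Pi(Z_n^{(i)}\le0\mid\DD_n)<1-\gamma\}\subset\{f_0(\bx_0)\le Q_{n,\gamma}^{(i)}\}\subset\{\Pi(Z_n^{(i)}<0\mid\DD_n)\le1-\gamma\}.
\]
By Theorem~\ref{thm:main}, both posterior probabilities converge weakly to $Z_B^{(i)}$, which has no atom at $1-\gamma$. This gives the limit. The other statements follow from Proposition~\ref{prop:scale}, since a positive factor does not affect the sign of $Z^{(i)}$.
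\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Define $\cU_n$ and $\cV_n$ like $\cU$ and $\cV$, with $T_n$ in place of $T$. Each bounded subset of $\cU$ or $\cV$ lies in $\cU_n$ or $\cV_n$ for large $n$. The point $\bc=\bx_0\wedge(\bm1-\bx_0)\succ\bz$ belongs to all these sets. We begin with the deterministic lemma.

\begin{lemma}\label{lem:det}
Let $F:\Omega\to\RR$ be continuous and let each $F_n:\cU_n\times\cV_n\to\RR$ be bounded. Assume the following.
\begin{enumerate}
\item[\rm(a)] $F_n\to F$ uniformly on compact subsets of $\Omega$.
\item[\rm(b)] For each fixed $\bu\succ\bz$, $F_n(\bu,\bv)\to\infty$ as $n\wedge\|\bv\|\to\infty$. For each fixed $\bv\succ\bz$, $F_n(\bu,\bv)\to-\infty$ as $n\wedge\|\bu\|\to\infty$. (This condition is void if $s=0$.)
\item[\rm(c)] $\inf_{\bv\succ\bz}F(\bu,\bv)=-\infty$ whenever $\bu$ has a zero coordinate, and $\sup_{\bu\succ\bz}F(\bu,\bv)=\infty$ whenever $\bv$ has a zero coordinate.
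\end{enumerate}
Then $F$ also has the limits in {\rm(b)}, and
\[
\sup_{\bu\in\cU_n}\inf_{\bv\in\cV_n}F_n(\bu,\bv)\to\sup_{\bu\succ\bz}\inf_{\bv\succ\bz}F(\bu,\bv)=\max_{\bu\succ\bz}\min_{\bv\in\cV}F(\bu,\bv).
\]
The symmetric statement holds for the inf-sup.
\end{lemma}

\begin{proof}
The limits in (b) pass to $F$ by pointwise convergence. Put $\phi_n(\bu)=\inf_{\bv\in\cV_n}F_n(\bu,\bv)$ and $\phi(\bu)=\inf_{\bv\succ\bz}F(\bu,\bv)$. For fixed $\bu\succ\bz$ and large $n$, (b) confines both infima to a fixed bounded set. Hence (a) gives $\phi_n(\bu)\to\phi(\bu)=\min_{\bv\in\cV}F(\bu,\bv)$.

Choose $\bu_n$ with $\phi_n(\bu_n)\ge\sup\phi_n-1/n$. For large $n$, the numbers $F_n(\bu_n,\bc)\ge\phi_n(\bu_n)\ge\phi_n(\bc)-1/n$ are bounded below, so $(\bu_n)$ is bounded by (b). Take a subsequence along which $\sup\phi_n$ tends to its upper limit and $\bu_n\to\bar\bu\in\cU$. For every $\bv\succ\bz$ we have $(\bar\bu,\bv)\in\Omega$, so along this subsequence $\phi_n(\bu_n)\le F_n(\bu_n,\bv)\to F(\bar\bu,\bv)$. Therefore
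\[
-\infty<\sup_{\bu\succ\bz}\phi(\bu)\le\liminf_n\,\sup\phi_n\le\limsup_n\,\sup\phi_n\le\phi(\bar\bu).
\]
By (c), $\bar\bu\succ\bz$, and so the last four quantities are equal. For the inf-sup, change signs and exchange the roles of $\bu$ and $\bv$.
\end{proof}

Condition (c) involves only the limit. It must, however, hold at all boundary points simultaneously.

\begin{lemma}\label{lem:thin}
Almost surely, $U$ satisfies condition {\rm(c)}.
\end{lemma}

\begin{proof}
By symmetry we need only treat the first half of (c). It suffices to fix $k$ and a positive integer $R$, and to consider $\mathcal A=\{\bu:u_k=0,\ \|\bu\|\le R\}$. For $0<\tau\le c_k$, let $\bv^\tau$ be $\bc$ with its $k$th coordinate replaced by $\tau$. The rectangles $B(\bu,\bv^\tau)$, $\bu\in\mathcal A$, all contain $B_\tau=B(\bz,\bv^\tau)$, whose measure is at least a constant multiple of $\tau$. They all lie in one rectangle of measure $O(\tau)$. With $W=W_1+W_2$, write
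\[
S_\tau:=\sup_{\bu\in\mathcal A}W(B(\bu,\bv^\tau))=W(B_\tau)+V_\tau,\qquad V_\tau=\sup_{\bu\in\mathcal A}W(B(\bu,\bv^\tau)\setminus B_\tau).
\]
The two summands are independent. By the maximal inequality in Lemma~\ref{lem:max}(i), there is a constant $C$ with $\P(V_\tau\le C\sqrt\tau)\ge1/2$ for all $\tau$. Thus
\[
\P(S_\tau\le-\sqrt\tau)\ge\tfrac12\P\big(W(B_\tau)\le-(C+1)\sqrt\tau\big),
\]
and the right side is bounded away from zero.

By Fatou's lemma, the event that $S_{1/m}\le-m^{-1/2}$ for infinitely many integers $m$ has positive probability. It is a tail event for the independent noises in the slabs $\{1/(m+1)<t_k\le1/m\}$, so it has probability one. The drift term in \eqref{eq:U} is bounded on the rectangles considered. Along those $m$, therefore, $\sup_{\bu\in\mathcal A}U(\bu,\bv^{1/m})\le-C'\sqrt m+O(1)$ for some $C'>0$.
\end{proof}

\paragraph{The design.}
We have $\E N_{\bj}\ge a_1n/|\bJ|\gg\omega_n^{-1}\ge n^{1/(2+d)}$, and for large $n$ there are at most $n$ cells. The binomial bound $\P(|N_{\bj}/\E N_{\bj}-1|>\epsilon)\le2\exp(-\epsilon^2\E N_{\bj}/3)$, $0<\epsilon<1$, and the Borel--Cantelli lemma give
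\begin{equation}\label{eq:design}
\max_{\bj}|N_{\bj}/\E N_{\bj}-1|\to0\quad\text{almost surely.}
\end{equation}
From now on we fix a design sequence satisfying \eqref{eq:design} and take $n$ large. The limits in the theorem do not depend on the design, so bounded convergence removes this conditioning at the end.

Let $K_{\bj}\subset T_n$ be the cell $I_{\bj}$ in local coordinates. Its side lengths $1/(J_kr_{n,k})$ tend to zero. Put $\mu_{\bj}=\mu(K_{\bj})$ and $m_{\bj}=\omega_n^2N_{\bj}$. By \eqref{eq:design} and a change of variables, $m_{\bj}=(1+o(1))\int_{K_{\bj}}g(\bx_0+\br_n\circ\bt)\,\mathrm d\bt$ uniformly in $\bj$. Hence
\begin{equation}\label{eq:mass}
\begin{gathered}
m_{\bj}\asymp\mu_{\bj}\asymp\mathrm{vol}(K_{\bj})\quad\text{uniformly over all cells,}\\
m_{\bj}/\mu_{\bj}\to1\quad\text{uniformly over the cells meeting a fixed bounded set.}
\end{gathered}
\end{equation}
Also $\max_{\bj}(1-\kappa_{\bj})=O(|\bJ|/n)=o(\omega_n)$.

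\paragraph{The coupling.}
The variables $\eta_{1\bj}=W_1(K_{\bj})/\sqrt{\mu_{\bj}}$ and $\eta_{2\bj}=W_2(K_{\bj})/\sqrt{\mu_{\bj}}$ are independent standard normal. Let $q_N$ be the quantile function of $N^{-1/2}(\varepsilon_1+\cdots+\varepsilon_N)$, and set $\xi_{\bj}=q_{N_{\bj}}(\Phi(\eta_{1\bj}))$. For standard normal $\eta$, the central limit theorem gives $q_N(\Phi(\eta))\to\sigma_0\eta$ almost surely. All these variables have second moment $\sigma_0^2$, so the convergence also holds in $\mathbb L_2$. Thus
\begin{equation}\label{eq:couple}
\max_{\bj}\E(\xi_{\bj}-\sigma_0\eta_{1\bj})^2\to0.
\end{equation}
Using independent auxiliary randomness, draw the errors in each cell from their conditional law given that their sum is $\sqrt{N_{\bj}}\,\xi_{\bj}$. The resulting $n$ errors are independent copies of $\varepsilon$. Let $\cG_n$ be the $\sigma$-field generated by them and $W_1$.

According to the treatment of $\sigma$, let $\sigma_n^2$ be $\sigma_0^2$, $\hat\sigma_n^2$ or $(\alpha_2+n\hat\sigma_n^2/2)/\Gamma_n$. Here $\Gamma_n$ is an independent gamma variable with shape $\alpha_1+n/2$ and unit scale. By Lemma~\ref{lem:sigma}, $\sigma_n\to\sigma_0$ in probability in each case. Define
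\[
\theta_{\bj}=\kappa_{\bj}\bar Y_{\bj}+(1-\kappa_{\bj})\zeta_{\bj}+\sigma_n\sqrt{\kappa_{\bj}/N_{\bj}}\;\eta_{2\bj}.
\]
Since $(W_2,\Gamma_n)$ is independent of $\cG_n$, \eqref{eq:post} shows that the law of $(\theta_{\bj})$ given $\cG_n$ is exactly the posterior.

Let $\cJ(\bu,\bv)$ index the cells $K_{\bj}$ that meet $B(\bu,\bv)$, and let $B_n(\bu,\bv)$ be their union. On $\cU_n\times\cV_n$, put
\[
U_n(\bu,\bv)=\omega_n^{-1}\big(\bar\theta_{\cJ(\bu,\bv)}-f_0(\bx_0)\big).
\]
The sets $\cJ(\bu,\bv)$ run through all blocks containing $\bj_0$, with lower corner determined by $\bu$ and upper corner by $\bv$. Hence $Z_n^{(1)}=\max_{\bu}\min_{\bv}U_n$ and $Z_n^{(2)}=\min_{\bv}\max_{\bu}U_n$.

\begin{lemma}\label{lem:conv}
Every subsequence has a further subsequence along which, almost surely, $U_n$ and $U$ satisfy the hypotheses of Lemma~\ref{lem:det}. Consequently $Z_n^{(i)}\to Z^{(i)}$ in probability for $i=1,2,3$.
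\end{lemma}

\begin{proof}
Let $\bar f_{\bj}$ be the mean of $f_0(\bX_i)$ over the design points in $I_{\bj}$, so that $\bar Y_{\bj}=\bar f_{\bj}+\xi_{\bj}/\sqrt{N_{\bj}}$. Set
\begin{gather*}
b_{\bj}=\omega_n^{-1}\big(\kappa_{\bj}\bar f_{\bj}+(1-\kappa_{\bj})\zeta_{\bj}-f_0(\bx_0)\big),\\
\Delta_{1\bj}=\sqrt{m_{\bj}}\,\kappa_{\bj}\xi_{\bj}-\sigma_0W_1(K_{\bj}),\qquad
\Delta_{2\bj}=\sqrt{m_{\bj}\kappa_{\bj}}\;\eta_{2\bj}-W_2(K_{\bj}).
\end{gather*}
Let $M_n$, $\Delta_{1,n}$ and $\Delta_{2,n}$ be the sums of $m_{\bj}$, $\Delta_{1\bj}$ and $\Delta_{2\bj}$ over $\cJ(\bu,\bv)$. Let $\bar b_n$ be the average of the $b_{\bj}$ over this set with weights $m_{\bj}$. Suppressing the arguments $(\bu,\bv)$, we have the identity
\begin{equation}\label{eq:decomp}
U_n=\bar b_n+\frac{\sigma_0W_1(B_n)+\sigma_nW_2(B_n)+\Delta_{1,n}+\sigma_n\Delta_{2,n}}{M_n}.
\end{equation}
Since $f_0$ and the $\zeta_{\bj}$ are bounded and $1-\kappa_{\bj}=o(\omega_n)$, uniformly in $\bj$ we have
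\begin{equation}\label{eq:bias}
\inf_{K_{\bj}}p_n-o(1)\le b_{\bj}\le\sup_{K_{\bj}}p_n+o(1).
\end{equation}

For each $i=1,2$, the $\Delta_{i\bj}$ are independent and centered. By \eqref{eq:mass} and \eqref{eq:couple}, the ratios $\E\Delta_{i\bj}^2/\mu_{\bj}$ are uniformly bounded, and tend to zero uniformly over the cells meeting a fixed bounded set. Put
\[
w(\bu,\bv)=\prod_k(1+u_k+v_k),\qquad\|S\|_w=\sup_{\bu,\bv}\frac{|S(\bu,\bv)|}{w(\bu,\bv)}.
\]
Lemma~\ref{lem:max} shows that $\|H_i\|_w<\infty$ almost surely and that $\|\Delta_{i,n}\|_w\to0$ in probability. Pass to a further subsequence along which $\|\Delta_{i,n}\|_w\to0$ and $\sigma_n\to\sigma_0$ almost surely. Fix an outcome for which all this holds, together with the conclusion of Lemma~\ref{lem:thin}. It remains to check (a) and (b).

\emph{Condition} (a). The corners of $B_n$ converge uniformly to those of $B=B(\bu,\bv)$. Hence, uniformly on bounded sets, $W_i(B_n)\to H_i$ and $\Delta_{i,n}\to0$. By \eqref{eq:p}, \eqref{eq:mass} and \eqref{eq:bias}, the Riemann sums $M_n$ and $M_n\bar b_n$ converge to $\mu(B)$ and $\int_Bp\,\mathrm d\mu$, also uniformly on bounded sets. On a compact subset of $\Omega$, $\mu(B)$ is bounded away from zero, so (a) follows from \eqref{eq:decomp}.

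\emph{Condition} (b). Fix $\bu\succ\bz$. By \eqref{eq:mass}, $M_n\gtrsim\prod_k(u_k+v_k)\gtrsim w(\bu,\bv)$, with constants free of $n$ and $\bv$. The cells have sides at most $1$, so $|W_i(B_n)|\le3^d\|H_i\|_w\,w(\bu,\bv)$. The fraction in \eqref{eq:decomp} is thus bounded uniformly in $n$ and $\bv$. The coordinates $v_k$ with $k>s$ are bounded. It is therefore enough to show, for each $k\le s$, that $\bar b_n\to\infty$ as $n\wedge v_k\to\infty$.

Let $\bt^0\in T$ have coordinates $-u_i-1$ for $i\le s$ and $-x_{0,i}$ for $i>s$. For $R>0$, let $\bt^R$ be $\bt^0$ with its $k$th coordinate replaced by $R$. Since $p_n$ is monotone, \eqref{eq:p} and \eqref{eq:bias} give $b_{\bj}\ge p(\bt^0)-o(1)$ for every cell of $B_n$. They give $b_{\bj}\ge p(\bt^R)-o(1)$ for those cells that lie in $\{t_k\ge R\}$. By \eqref{eq:mass}, the other cells carry a fraction $O((u_k+R+2)/v_k)$ of the total weight. Hence
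\[
\liminf_{n\wedge v_k\to\infty}\bar b_n(\bu,\bv)\ge p(\bt^R),
\]
and $p(\bt^R)\to\infty$ as $R\to\infty$. The second half of (b) is symmetric, because $\beta_k$ is odd.
\end{proof}

\begin{lemma}\label{lem:atoms}
For $i=1,2,3$, the variables $Z^{(i)}$ and $Z_B^{(i)}$ have no atoms.
\end{lemma}

\begin{proof}
Let $B_0=B(\bc,\bc)$, and put $G_1=W_1(B_0)$ and $G_2=W_2(B_0)$. With $B=B(\bu,\bv)$, define
\[
H_j'=H_j-G_j\frac{\mu(B\cap B_0)}{\mu(B_0)}\quad(j=1,2),\qquad h=\frac{\sigma_0\,\mu(B\cap B_0)}{\mu(B)\mu(B_0)}.
\]
Then $H_1',H_2',G_1,G_2$ are independent, and $h$ is bounded, continuous and strictly positive on $\Omega$. We have $U=F^{G_1+G_2}$, where $F^y=U'+yh$ and $U'$ is \eqref{eq:U} with $H_j'$ in place of $H_j$. Let $\psi_i(y)$ be the $i$th functional in \eqref{eq:Z} applied to $F^y$. The function $\psi_i$ depends only on $(H_1',H_2')$, and $Z^{(i)}=\psi_i(G_1+G_2)$.

We claim that $\psi_i$ is almost surely an increasing homeomorphism of $\RR$. The hypotheses of Lemma~\ref{lem:det} survive the addition of a multiple of $h$ (extended by zero off $\Omega$) to $U_n$ and $U$. By Lemma~\ref{lem:conv}, its conclusions therefore apply almost surely to all the $F^y$. For $y<y'$, let $\bu\succ\bz$ attain the maximum defining $\psi_1(y)$, and let $\bv$ minimize $F^{y'}(\bu,\cdot)$. Then
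\[
\psi_1(y')\ge F^{y'}(\bu,\bv)>F^y(\bu,\bv)\ge\psi_1(y).
\]
In the same way $\psi_2$, and hence $\psi_3$, is strictly increasing. All three are Lipschitz because $h$ is bounded. Finally,
\[
\min_{\bv}F^y(\bc,\bv)\le\psi_1(y)\le\psi_3(y)\le\psi_2(y)\le\max_{\bu}F^y(\bu,\bc).
\]
The left side tends to $\infty$ as $y\to\infty$, since $F^0(\bc,\cdot)$ exceeds any given level outside a compact set, on which $h(\bc,\cdot)$ has a positive minimum. Likewise, the right side tends to $-\infty$ as $y\to-\infty$. This proves the claim.

Given $(H_1',H_2')$, the variable $Z^{(i)}$ is thus a strictly increasing function of a nondegenerate normal variable, so it has no atoms. Integrating out $G_2$ gives
\[
Z_B^{(i)}=\E\Big[\Phi\Big(\frac{\psi_i^{-1}(0)-G_1}{\sqrt{\mu(B_0)}}\Big)\,\Big|\,H_1',G_1\Big].
\]
For almost every value of $H_1'$, this is a strictly decreasing function of $G_1$. Hence $Z_B^{(i)}$ has no atoms either.
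\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Let $\mathcal E_n$ be any of the events whose posterior probability appears in the theorem, with weak or strict inequalities. Let $\mathcal E$ be the corresponding event for the limit. By Lemmas~\ref{lem:conv} and~\ref{lem:atoms}, $\P(\mathcal E_n\triangle\mathcal E)\to0$. By construction, $\Pi(\mathcal E_n\mid\DD_n)=\P(\mathcal E_n\mid\cG_n)$. Also $\P(\mathcal E\mid H_1)=\P(\mathcal E\mid\cG_n)$, because $H_1$ is $\cG_n$-measurable and $H_2$ is independent of $\cG_n$. Therefore
\[
\E\big|\Pi(\mathcal E_n\mid\DD_n)-\P(\mathcal E\mid H_1)\big|\le\P(\mathcal E_n\triangle\mathcal E)\to0,
\]
which implies the stated weak convergence. \qed

\subsection{Proof of Proposition~\ref{prop:scale}}

We use the scaling argument of \cite{han,wang}. Let $t_k=(A/d_k)^{1/\beta_k}$ for $k\le s$ and $t_k=1$ for $k>s$. The choice of $A$ gives $\sigma_0(\prod_kt_k)^{-1/2}=A$. Multiplication by $\bt$ maps each of $\cU$ and $\cV$ onto itself, and multiplies $\mu$ by $\prod_kt_k$. The processes
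\[
H_j^\circ(\bu,\bv)=\Big(\prod_kt_k\Big)^{-1/2}H_j(\bt\circ\bu,\bt\circ\bv),\qquad j=1,2,
\]
thus have the same joint law as $H_1,H_2$, and $H_1^\circ$ generates the same $\sigma$-field as $H_1$. Substitution in \eqref{eq:U} gives $U(\bt\circ\bu,\bt\circ\bv)=A\bar U^\circ(\bu,\bv)$, where $\bar U^\circ$ is $\bar U$ built from $H_1^\circ,H_2^\circ$. The functionals in \eqref{eq:Z} are unaffected by this change of variables, which proves the first statement. If $s=d$, then $\mu$ is $g(\bx_0)$ times Lebesgue measure, and we may take $H_j=\sqrt{g(\bx_0)}\,\tilde H_j$. The same argument applies with $\sigma_0^2/g(\bx_0)$ in place of $\sigma_0^2$. \qed

\appendix
\section{Appendix}

For a finite $d$-dimensional array of independent centered variables, Wichura's inequality \cite{wichura} states that
\[
\E\max_{\bj}\Big|\sum_{\bm i\preceq\bj}\Delta_{\bm i}\Big|^2\le4^d\sum_{\bm i}\E\Delta_{\bm i}^2.
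\]
This is Doob's inequality applied once in each coordinate. A sum over a block is a signed sum of $2^d$ such partial sums, so
\begin{equation}\label{eq:wichura}
\E\max_{\bj_1\preceq\bj_2}\Big|\sum_{\bm i\in[\bj_1:\bj_2]}\Delta_{\bm i}\Big|^2\le16^d\sum_{\bm i}\E\Delta_{\bm i}^2.
\end{equation}

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[\rm(i)] For a bounded rectangle $B'\subset T$, we have $\E\sup_BW_i(B)^2\le16^d\mu(B')$, the supremum being over all rectangles $B\subset B'$. Moreover, $\E\|H_i\|_w^2<\infty$.
\item[\rm(ii)] For each $n$, let the $\Delta_{\bj}$ be independent and centered. Suppose that the ratios $\E\Delta_{\bj}^2/\mu_{\bj}$ are uniformly bounded, and tend to zero uniformly over the cells meeting any fixed bounded set. Then $S_n(\bu,\bv)=\sum_{\bj\in\cJ(\bu,\bv)}\Delta_{\bj}$, defined on $\cU_n\times\cV_n$, satisfies $\E\|S_n\|_w^2\to0$.
\end{enumerate}
\end{lemma}

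\begin{proof}
The first bound in (i) follows from \eqref{eq:wichura} on successively finer dyadic grids, by continuity and monotone convergence.

For $\bm q\in\ZZ_{\ge0}^d$, put $|\bm q|=\sum_kq_k$ and $T^{\bm q}=T\cap\prod_k[-2^{q_k+1},2^{q_k+1}]$. If $2^{q_k}\le1+u_k+v_k<2^{q_k+1}$ for all $k$, then $w(\bu,\bv)\ge2^{|\bm q|}$ and $B(\bu,\bv)\subset T^{\bm q}$. Hence
\[
\E\|H_i\|_w^2\le16^d\sum_{\bm q}4^{-|\bm q|}\mu(T^{\bm q}),\qquad
\E\|S_n\|_w^2\le16^d\sum_{\bm q}4^{-|\bm q|}\sum_{\bj:K_{\bj}\cap T^{\bm q}\ne\emptyset}\E\Delta_{\bj}^2.
\]
In both series the $\bm q$th term is $O(2^{-|\bm q|})$, uniformly in $n$, which is summable. In the second series each term tends to zero, and dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:sigma}
Under the conditions of Theorem~\ref{thm:main}, for every design sequence satisfying \eqref{eq:design}, $\hat\sigma_n^2\to\sigma_0^2$ in probability.
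\end{lemma}

\begin{proof}
Since $N_{\bj}(1-\kappa_{\bj})\le\lambda_{\bj}^{-2}$, the last sum in \eqref{eq:sigma} has expectation $O(|\bJ|)=o(n)$. In the first sum, the residual $Y_i-\bar Y_{\bj}$ differs from $\varepsilon_i$ by $f_0(\bX_i)-\bar f_{\bj}-\bar\varepsilon_{\bj}$, where $\bar\varepsilon_{\bj}$ is the mean error in the cell. The squares of these differences have total expectation at most $\sum_{\bj}N_{\bj}\delta_{\bj}^2+\sigma_0^2|\bJ|$, where $\delta_{\bj}$ is the increment of $f_0$ from the lowest to the highest corner of $I_{\bj}$.

Along a diagonal $\bj,\bj+\bm1,\ldots$, the $\delta_{\bj}$ telescope to at most $f_0(\bm1)-f_0(\bz)$. At most $|\bJ|\sum_kJ_k^{-1}$ diagonals cover the grid. As $N_{\bj}\lesssim n/|\bJ|$ and the $\delta_{\bj}$ are bounded, we get $\sum_{\bj}N_{\bj}\delta_{\bj}^2\lesssim n\sum_kJ_k^{-1}=o(n)$. The triangle inequality in $\RR^n$ and the law of large numbers for $n^{-1}\sum_i\varepsilon_i^2$ complete the proof.
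\end{proof}

\end{document}
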